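\documentclass[letterpaper,reprint,nofootinbib,amsmath,amssymb,amsfonts,aps,pra]{revtex4-1}

\newcommand{\R}{\mathbb{R}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\Refl}{\mathcal{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pause}{\begin{center}* * *\end{center}}

\begin{document}

\title{``Time of arrival'': the price of an ideal screen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mielnik and Torres-Vega [Concepts of Physics {\bf 2}, 81 (2005)] doubted
that a waiting screen could produce Kijowski's distribution of arrival
times. We show that a point-like screen with memory produces it exactly, for
all incoming packets, with any state-independent efficiency
$\eta\le2(\sqrt2-1)\approx0.828$. No localized apparatus which clicks in real
time can do better, even if it is time dependent and is required to work only
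in a narrow band of momenta. The least possible reflection probability is
$\eta^2/4$. For higher efficiencies we find the least possible error in
closed form.
\end{abstract}

\maketitle

The moment at which a detector fires is easy to record and hard to predict.
For a free particle, the best known candidate for its distribution was
singled out by Kijowski \cite{Ki74} through symmetry axioms and a minimum of
the variance. It is now understood as a positive operator valued (POV)
measure \cite{We86,ML00}. No apparatus enters its derivation, while Allcock
\cite{All} and Aharonov et al.\ \cite{Aha98} found that detectors which try
to be precise tend to reflect the particle. Mielnik and Torres-Vega
\cite{MT} pressed the objection further. They argued that a screen must
deform the undetected packet, that complex potentials therefore cannot yield
Kijowski's formula, and that no screen has a reason to suppress the
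interference of right and left movers. They conjectured that the formula
might survive for very weak screens, and left open the case of a coherent
packet arriving from both sides.

The formula has been approached in several ways. Hegerfeldt, Seidel and Muga
\cite{HSM} recovered it as a limit of a fluorescence model, after an
``operator normalization'' which amounts to reshaping the incoming state.
Anastopoulos and Savvidou \cite{AS} found it as a special case of a
perturbative detector theory. Marchewka \cite{Mar} obtained it by applying a
prescribed momentum dependent response to a packet reflected by a Dirichlet
wall. The models which treat the back action exactly, notably the absorbing
boundaries \cite{We87,Tum,Fr25}, give other distributions. Frolov \cite{Fr26}
recently derived such a boundary from an arbitrarily precise clock, stressed
that it distorts the statistics, and suggested that better designs might
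exist. As far as we know, neither an exact realization of Kijowski's
distribution nor a limit on its efficiency has been given. Here we give both,
and they match.

We put $\hbar=2m=1$, so that $H=-\partial_x^2$, $E=k^2$ and $U_t=e^{-itH}$.
Kijowski's density of arrivals at $x=0$ is $\Pi_\phi=|A_+|^2+|A_-|^2$, where
\begin{equation}
A_\pm(t)=\frac1{\sqrt\pi}\int_0^\infty\!\sqrt k\,\hat\phi(\pm k)\,
e^{-ik^2t}\,dk .
\label{kij}
\end{equation}
We denote its POV measure by $K$. For any POV measure $F$ on the time axis we
write $F(t)$ for $F((-\infty,t])$, and call $F$ {\em covariant\/} if
$F(t)=U_t^*F(0)U_t$.

What should count as a screen? A negative result is of interest only if the
definition is generous. Let the apparatus act in $|x|\le L$, with $L\ge0$,
and let $\phi\in L^2(\R)$ be the incoming state. By a {\em screen\/} we mean
a POV measure $F$ of clicks, with $F(\R)\le1$, together with a weakly
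continuous family of linear operators $W_t:L^2(\R)\to L^2(|x|>L)$, giving the
undetected packet, such that:

({\bf a}) $W_t\phi$ solves the free Schr\"odinger equation in $|x|>L$, in the
sense of distributions;

({\bf b}) $W_t\phi-U_t\phi\to0$ in $L^2(|x|>L)$ as $t\to-\infty$;

({\bf c}) $W_t^*W_t+F(t)\le1$ for all $t$.

These conditions hold for any apparatus whose record appears at the time it
reports and which does not click spontaneously. Indeed, let $\Omega_t$ be the
state of the apparatus in the absence of the particle, including its
controls and environment, and purified if necessary. Take for $W_t\phi$ the
component of the total state along $\Omega_t$, with the particle in $|x|>L$.
Then ({\bf a}) says that the interaction is localized, and ({\bf c}) says
that an undisturbed apparatus has not clicked. The device may thus be
switched at will, use feedback, or scatter inelastically. Without the term
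$F(t)$, condition ({\bf c}) is van Kampen's causality condition \cite{vK}.

We say that the screen has {\em efficiency at least\/} $\eta>0$ if
$F(\R)\ge\eta$. Its {\em error\/} compares the registered clicks with
Kijowski's prediction:
\begin{equation}
\delta=\sup_{\|\phi\|=1,\;t\in\R}\left|
\frac{\langle\phi,F(t)\phi\rangle}{\langle\phi,F(\R)\phi\rangle}
-\langle\phi,K(t)\phi\rangle\right| .
\label{err}
\end{equation}
Its {\em reflectivity\/} $\Refl$ is the supremum of
$\liminf_{t\to+\infty}\int_L^\infty|W_t\phi|^2dx$ over normalized left
movers. Finally, let
\[
\eta_*=2(\sqrt2-1)
\]
be the positive root of $\eta+\eta^2/4=1$. We shall prove three statements.

\smallskip
({\bf A}) {\em For each $0<\eta\le\eta_*$ there is a time independent screen
with $L=0$ and $F=\eta K$. It reflects each packet incident from one side
with probability $\eta^2/4$, and transmits it with probability
$1-\eta-\eta^2/4$.}

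\smallskip
({\bf B}) {\em A screen with efficiency at least $\eta$ and no error has
$\eta\le\eta_*$ and $\Refl\ge\eta^2/4$. For $\eta_*<\eta<1$, the least error
among all screens of efficiency at least $\eta$ is attained, and equals}
\begin{equation}
\delta(\eta)=\frac{\sqrt\lambda-1}{\sqrt\lambda+1},\qquad
\lambda=\frac{\eta}{2\sqrt{1-\eta}} .
\label{curve}
\end{equation}

({\bf C}) {\em The bounds $\eta\le\eta_*$ and $\Refl\ge\eta^2/4$ persist in
two further cases.\/} (i) {\em All left movers with momenta in some interval,
however short, have a nonzero detection probability and Kijowski's
conditional distribution. That probability is then a constant $\eta$.\/}
(ii) {\em On left movers $F=\eta G$, where $G$ is any normalized covariant
POV measure whose distributions are reversed in time by the conjugation
$\hat\phi\to\overline{\hat\phi}$.}

\smallskip
Case (ii) covers the whole family of distributions admitted by Kijowski's
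axioms, before the variance is minimized. The negative statements use only
the region $x>L$, so they remain true if the apparatus fills the rest of the
line.

One computation serves all three statements. Let $\hh=L^2(\R_+,dk)$ be the
space of left movers, with amplitudes $\varphi(k)=\hat\phi(-k)$. Define the
incoming and outgoing waves on $x>0$ by
\begin{align*}
\In\varphi(x)&=(2\pi)^{-1/2}\textstyle\int_0^\infty e^{-ikx}\varphi(k)\,dk,\\
\Out\varphi(x)&=(2\pi)^{-1/2}\textstyle\int_0^\infty e^{ikx}\varphi(k)\,dk .
\end{align*}
By the usual asymptotics of free packets, $\Out U_t\varphi\to0$ and
$\|\In U_t\varphi\|\to\|\varphi\|$ as $t\to-\infty$. The roles are exchanged
as $t\to+\infty$. Expand $\varphi$ in the Mellin basis $k^{-1/2+i\nu}$, and
let $u$ be the positive operator which multiplies the coefficients by
$e^{-\pi\nu}$. The bounded operators commuting with dilations are exactly the
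bounded functions of $u$. We have
\[
\int_0^\infty\! k^{-\frac12+i\nu}e^{\mp ikx}dk=
\Gamma(\tfrac12+i\nu)\,e^{\mp\frac{i\pi}4\pm\frac{\pi\nu}2}x^{-\frac12-i\nu}
\]
and $|\Gamma(\frac12+i\nu)|^2=\pi/\cosh\pi\nu$. Hence $\Out=i\,\In u$ and
$\In^*\In=1/(1+u^2)$, so that for a constant $r\in\mathbb C$
\begin{equation}
1-|\In+r\Out|^2=\frac{2u\im r+(1-|r|^2)u^2}{1+u^2},
\label{room}
\end{equation}
where $|X|^2=X^*X$.

The same integral in the variables $(E,t)$, with $\nu/2$ in place of $\nu$,
gives $K(0)=u/(1+u)$. This diagonalization is known from the work on the
``arrow of time'' operator \cite{SSMH}. Let $K_\beta$ be obtained by
inserting the phase $k^{2i\beta}$ in (\ref{kij}). The phase shifts $\nu$ by
$2\beta$, so
\begin{equation}
K_\beta(0)=\frac u{u+\lambda},\qquad\lambda=e^{2\pi\beta}.
\label{kbeta}
\end{equation}

The difficulty is already visible. For a packet which has hardly begun to
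arrive ($u\ll1$), Kijowski's probability of a past click is about $u$. If
nothing is reflected, only a fraction $u^2$ has entered the screen. The
deficit can be covered only by the interference term $2u\im r$ in
(\ref{room}).

Can a real dynamics make use of that term? Consider first a particle on
$x>0$. Give the screen an internal coordinate $y>0$, along which an
excitation $\xi(y)$ is carried toward $y=0$, as on a conveyor belt. Its exit
at $y=0$ is the click. The belt is loaded by the slope of the packet:
\begin{gather}
i\partial_t\psi=-\psi'',\qquad i\partial_t\xi=i\partial_y\xi+g\,\psi'(0),
\nonumber\\
\psi(0)=-\langle g,\xi\rangle,\qquad g(y)=\gamma\,y^{-3/4-i\beta},
\label{belt}
\end{gather}
with $\gamma>0$ and $\beta\ge0$. The coupling is of the interior--boundary
type \cite{TT}. Continued to $y<0$, the belt would keep the record, like the
clock in \cite{Fr26}.

Write (\ref{belt}) as $i\partial_t\Psi=H_g\Psi$, with $\Psi=(\psi,\xi)$ in
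$L^2(\R_+)\oplus L^2(\R_+)$. The domain of $H_g$ consists of the pairs with
$\psi,\psi'',\xi\in L^2$, $\xi$ locally absolutely continuous,
$i\xi'+g\psi'(0)\in L^2$ and $\psi(0)=-\langle g,\xi\rangle$. Since $g$ is
integrable at $0$ and square integrable at infinity, $\xi$ is continuous up
to $y=0$ and $\langle g,\xi\rangle$ converges absolutely. Integration by
parts gives
\begin{align}
2\im\langle\Psi,H_g\Psi\rangle
&=2\im\bigl[\,\overline{(\psi(0)+\langle g,\xi\rangle)}\,\psi'(0)\bigr]
-|\xi(0)|^2\nonumber\\
&=-|\xi(0)|^2 .
\label{balance}
\end{align}
Thus probability is lost only through clicks, whose density is
$|\xi_t(0)|^2$, as in the scheme of \cite{We87}.

For $z=k^2\ne0$ with $0\le\arg k\le\pi/2$, put
\[
G_z(y)=\int_0^\infty g(y+s)e^{izs}ds .
\]
One integration by parts shows that $|G_z(y)|\le C(1+y)^{-3/4}$, locally
uniformly in $z$. The function $\xi=-ivG_z$ solves $i\xi'+gv=z\xi$. Euler's
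integral gives
\[
G_z(0)=\gamma\,\Gamma(\tfrac14-i\beta)(-iz)^{-1/4+i\beta}.
\]
Moreover,
$\int_0^\infty\overline{g(y)}g(y+s)dy
=\gamma^2B(\frac14+i\beta,\frac12)s^{-1/2}$.
Therefore $\langle g,G_z\rangle=\zeta/k$, first for $\im z>0$ and then by
continuity, where
\begin{gather*}
\zeta=\pi\gamma^2e^{i\pi/4}
\frac{\Gamma(\frac14+i\beta)}{\Gamma(\frac34+i\beta)}
=c\Bigl(1+\frac i\lambda\Bigr),\\
c=\tfrac12\gamma^2e^{\pi\beta}|\Gamma(\tfrac14+i\beta)|^2,\qquad
\lambda=e^{2\pi\beta}.
\end{gather*}
The second form of $\zeta$ follows from the reflection formula for $\Gamma$.
By choosing $\gamma$ we can give $c$ any positive value.

The evolution is well defined. To solve $(H_g-z)\Psi=(f_1,f_2)$ for
$\im z>0$, let $\psi_1$ be the Neumann resolvent of $H$ applied to $f_1$, and
let $\xi_1(y)=i\int_0^\infty e^{izs}f_2(y+s)ds$. Take
$\psi=\psi_1+\alpha e^{ikx}$ and $\xi=\xi_1+k\alpha G_z$. The boundary
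condition becomes $\alpha(1+\zeta)=-\psi_1(0)-\langle g,\xi_1\rangle$, which
is solvable since $\re\zeta>0$. So $H_g$ is maximal dissipative. In a Hilbert
space such an operator is densely defined and generates a contraction
semigroup $e^{-itH_g}$ (the Lumer--Phillips theorem \cite{Pazy}).

For $k>0$ the stationary solutions are
\[
\psi_k=e^{-ikx}+re^{ikx},\qquad\xi_k=-k(1-r)G_{k^2}.
\]
The boundary condition reads $1+r=(1-r)\zeta$. Hence
$r=(\zeta-1)/(\zeta+1)$ {\em does not depend on the momentum}, and
\begin{equation}
\eta:=1-|r|^2=\frac{4c}{|1+\zeta|^2},\qquad 2\im r=\frac\eta\lambda .
\label{eta}
\end{equation}
Since $|G_{k^2}(0)|^2=2c/k$, we also have, up to a constant phase,
\begin{equation}
\xi_k(0)=\sqrt{2\eta k}\;k^{2i\beta}.
\label{exit}
\end{equation}

For $\varphi\in C_c^\infty(\R_+)$, the superposition
\[
\Psi_t=(2\pi)^{-1/2}\int_0^\infty\varphi(k)e^{-ik^2t}(\psi_k,\xi_k)\,dk
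\]
lies in the domain of $H_g$ and solves (\ref{belt}). Its first component is
$(\In+r\Out)U_t\varphi$. Its second tends to zero in norm as $t\to-\infty$,
by the Riemann--Lebesgue lemma. By (\ref{exit}), the click density is $\eta$
times the density of $K_\beta$. Integrating (\ref{balance}), we get
\begin{equation}
\|\Psi_t\|^2+\eta\langle\varphi,K_\beta(t)\varphi\rangle=\|\varphi\|^2 ,
\label{total}
\end{equation}
and everything extends to $\varphi\in\hh$ by continuity.

What happens if the packet comes from both sides? Split it into the parts
$[\psi(x)\pm\psi(-x)]/\sqrt2$ on $x>0$, and give each part its own belt. The
two belts see only the boundary values at $x=0^\pm$. The incoming amplitudes
are $\varphi_{e,o}(k)=[\hat\phi(-k)\pm\hat\phi(k)]/\sqrt2$, and free motion
corresponds to $r_{e,o}=\pm1$. Conditions ({\bf a})--({\bf c}) follow from
the preceding paragraph.

Take $\beta=0$. Then $\eta=4c/(1+2c+2c^2)$, whose maximum is $\eta_*$, at
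$c=1/\sqrt2$.\footnote{The phase of $\zeta$ is then $\pi/4$, as for the
familiar impedances of diffusion and of the skin effect. The number
$2(\sqrt2-1)$ is known in optics as the maximal absorption of such a surface.
Statement ({\bf B}) says that no other mechanism improves on it here.} Each
smaller $\eta$ is taken twice, on opposite sides of $|\zeta|=1$, where
$\re r$ changes sign. By (\ref{eta}) we may therefore choose
\[
r_{e,o}=\pm T+\frac{i\eta}2,\qquad T=\sqrt{1-\eta-\eta^2/4}.
\]
The total click density is
\[
\frac\eta2|A_-+A_+|^2+\frac\eta2|A_--A_+|^2=\eta\,\Pi_\phi .
\]
The reflection amplitude is $(r_e+r_o)/2=i\eta/2$, and the transmission
amplitude is $(r_e-r_o)/2=T$. This proves ({\bf A}).

For $\eta>\eta_*$, take $\lambda>1$ from (\ref{curve}) and use two equal
belts with $|\zeta|=1$. Then $r$ is imaginary, and (\ref{eta}) gives
$r=i\sqrt{1-\eta}$. Thus $F=\eta K_\beta$. By covariance and (\ref{kbeta}),
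the error is
\begin{equation}
\sup_{u>0}\Bigl(\frac u{1+u}-\frac u{u+\lambda}\Bigr)
=\frac{\sqrt\lambda-1}{\sqrt\lambda+1},
\label{sup}
\end{equation}
the maximum being at $u=\sqrt\lambda$. So the value (\ref{curve}) is
attained.

The screens of ({\bf A}) answer several questions of \cite{MT}. The
interference of right and left movers disappears by the parallelogram law,
with no nonlocal sorting of momenta. An odd packet is detected despite its
node, because its slope does not vanish there. As $\eta\to0$, we have
$r_{e,o}\to\pm1$ and the screen becomes transparent, in agreement with the
weak screen conjecture. Weakness is not needed, however. At $\eta=\eta_*$ the
screen is opaque, and the conditional distribution is still the same.

Nor must the packet come from the infinite past. Release a normalized $\phi$
at $t=0$, with empty belts, and let $\Pi$ be the resulting click density. If
$p=\langle\phi,K(0)\phi\rangle$ is the weight which (\ref{kij}) assigns to
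times before the release, then
\begin{equation}
\int_0^\infty|\eta^{-1}\Pi(t)-\Pi_\phi(t)|\,dt\le4\sqrt p+4p .
\label{finite}
\end{equation}
Indeed, $T\ge1-3\eta/2$. This is trivial for $\eta\ge2/3$ and follows by
squaring otherwise. So $|r_{e,o}\mp1|^2=2-\eta-2T\le2\eta$. In each parity
channel, (\ref{room}) and (\ref{total}) show that the squared distance
between $(\phi,0)$ and $\Psi_0$ is the expectation of
\[
\frac{|r_{e,o}\mp1|^2u^2}{1+u^2}+\frac{2\eta u^2}{(1+u)(1+u^2)}
\le\frac{4\eta u}{1+u}.
\]
The distance is thus at most $2\sqrt{\eta p}$. By (\ref{balance}), the same
bound holds for the $L^2(\R_+,dt)$ distance of the click amplitudes, and the
Schwarz inequality gives (\ref{finite}).

\pause

Could a more ingenious apparatus do better? Take an arbitrary screen, restrict
it to left movers, and keep only the part $x>L$ of $W_t$. Conditions
({\bf a})--({\bf c}) still hold. The target $K$ is invariant under time
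translations and dilations. Following the classical device of invariant
statistics, we shall average the screen over both.

First we put ({\bf b}) in a form which survives averaging. Let
$0\le\chi\le1$ be smooth, equal to $0$ for $x<L+1$ and to $1$ for $x>L+2$.
For $h\in C_c^\infty(\R_+)$, let
\[
h^\pm_t(x)=(2\pi)^{-1/2}\int_0^\infty h(k)e^{\pm ikx-ik^2t}dk .
\]
By ({\bf a}), ({\bf c}) and nonstationary phase,
\[
\Bigl|\frac d{dt}\langle\chi h^\pm_t,W_t\varphi\rangle\Bigr|
\le\|[H,\chi]h_t^\pm\|\,\|\varphi\|\le\frac{C_h\|\varphi\|}{(1+|t|)^2},
\]
where $C_h$ depends only on $h$ and $\chi$. For the lower sign, the scalar
product tends to $\langle h,\varphi\rangle$ as $t\to-\infty$, by ({\bf b}).
For the upper sign, its limit as $t\to+\infty$ has modulus at most
$\sqrt\Refl\,\|h\|\|\varphi\|$. Hence, for $t>0$,
\begin{align}
|\langle\chi h^-_{-t},W_{-t}\varphi\rangle-\langle h,\varphi\rangle|
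&\le C_h\|\varphi\|/t,\label{in}\\
|\langle\chi h^+_t,W_t\varphi\rangle|
&\le\bigl(\sqrt\Refl\,\|h\|+C_h/t\bigr)\|\varphi\|.\label{out}
\end{align}

The shifted pairs $W_{t+s}U_s^*$, $U_sF(t+s)U_s^*$ are screens with the same
$L$ and $\Refl$. Along a suitable sequence $S\to\infty$ there exist the weak
limits
\begin{align*}
\bar W&=\lim\frac1S\int_0^SW_sU_s^*\,ds,\\
\bar F(0)&=\lim\frac1S\int_0^SU_sF(s)U_s^*\,ds .
\end{align*}
Shifting the interval of integration shows that the averages at time $t$
converge to $\bar WU_t$ and $\bar F(t)=U_t^*\bar F(0)U_t$. The limits inherit
({\bf a}), (\ref{in}), (\ref{out}) and the monotonicity in $t$. They inherit
({\bf c}) as well, because the squared norm is convex and weakly lower
semicontinuous.

The form of $\bar W$ is now fixed. For $\varphi$ supported in a given compact
interval of $\R_+$, ({\bf a}) gives $(\bar W\varphi)''=-\bar Wk^2\varphi$. By
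iteration, $\bar W$ maps such $\varphi$ boundedly into every Sobolev space.
Thus $\bar W\varphi(x)=\int w(x,k)\varphi(k)dk$, where $x\mapsto w(x,\cdot)$
is a smooth $L^2$-valued solution of $\partial_x^2w=-k^2w$. It follows that
\[
\sqrt{2\pi}\,w(x,k)=\alpha(k)e^{-ikx}+r(k)e^{ikx},
\]
with $\alpha$ and $r$ locally square integrable. Let $t\to\infty$ in
(\ref{in}) and (\ref{out}), for bounded $\varphi$ of compact support. We
obtain $\alpha=1$ and $|r(k)|^2\le\Refl$ almost everywhere. Therefore
\begin{equation}
\int_L^\infty\!|(\In+\Out r)\varphi|^2dx
+\langle\varphi,\bar F(0)\varphi\rangle\le\|\varphi\|^2 .
\label{stat}
\end{equation}

Applying (\ref{stat}) to $U_t\varphi$ shows that $\bar F(t)\to0$ as
$t\to-\infty$. So $\bar F$ defines a covariant POV measure. By the structure
theorem for such measures \cite{Hol,We86}, its density is
\begin{equation}
\frac1\pi\Bigl\|\int_0^\infty\!\sqrt k\,a(k)\varphi(k)e^{-ik^2t}dk\Bigr\|^2 ,
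\label{cov}
\end{equation}
where $a$ is a measurable function with values in the unit ball of a
separable Hilbert space. The kernel $\langle a(k'),a(k)\rangle$ is determined
by the measure almost everywhere.

Next replace $\varphi(k)$ in (\ref{stat}) by $e^{\sigma/2}\varphi(e^\sigma k)$.
This changes $L$ into $e^{-\sigma}L$, changes $r(k)$ into $r(e^{-\sigma}k)$,
and conjugates $\bar F(0)$ by a dilation. Average over $0\le\sigma\le S$ and
pass again to weak limits along a sequence $S\to\infty$. The limit of $r(k)$
is dilation invariant, so it is a constant $r$, with $|r|^2\le\Refl$. The
limit of $\bar F(0)$ commutes with dilations, so it is a function $f(u)$. By
convexity, (\ref{stat}) holds in the limit with any positive number in place
of $L$, and hence with $L=0$. By (\ref{room}),
\begin{equation}
f(u)\le\frac{2u\im r+(1-|r|^2)u^2}{1+u^2}.
\label{key}
\end{equation}

The property $U_t^*\bar F(0)U_t\ge\bar F(0)$ for all $t\ge0$ is preserved by
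dilations and by weak limits. So $f(u)$, like $\bar F(0)$, generates a
measure of the form (\ref{cov}). Its kernel is now dilation invariant. By
Bochner's theorem it equals $\int(k/k')^{2i\beta}d\mu(\beta)$ for a finite
positive measure $\mu$. In view of (\ref{kbeta}),
\[
f(u)=\int\frac{u\,d\mu(\beta)}{u+e^{2\pi\beta}} .
\]
In particular $f$ is continuous, $f(0^+)=0$, and (\ref{key}) holds for every
$u>0$. Put $\rho=|r|$. The limits $u\to\infty$ and $u\to0$ in (\ref{key})
give
\begin{equation}
\begin{split}
m_0&:=f(\infty)=\textstyle\int d\mu\le1-\rho^2,\\
m_1&:=f'(0)=\textstyle\int e^{-2\pi\beta}d\mu\le2\rho .
\end{split}
\label{mom}
\end{equation}
Finally, $uq/(1+uq)$ is concave in $q=e^{-2\pi\beta}$. Jensen's inequality
yields
\begin{equation}
f(u)\le\Bigl(\frac1{m_0}+\frac1{m_1u}\Bigr)^{-1},
\label{jensen}
\end{equation}
where the right side is read as zero if $\mu=0$.

We can now prove ({\bf B}). If $F(\R)\ge\eta$, then (\ref{err}) and the
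positivity of $F$ imply $F(t)\ge\eta(K(t)-\delta)$. Both averages preserve
this inequality, so
\begin{equation}
f(u)\ge\eta\Bigl(\frac u{1+u}-\delta\Bigr).
\label{low}
\end{equation}
If $\delta=0$, we get $m_0,m_1\ge\eta$. By (\ref{mom}),
\begin{equation}
\eta^2/4\le\rho^2\le1-\eta ,
\label{two}
\end{equation}
whence $\eta\le\eta_*$ and $\Refl\ge\eta^2/4$.

Let now $\eta_*<\eta<1$. Put $\rho_0=\sqrt{1-\eta}$, so that
$\lambda=\eta/(2\rho_0)>1$, and take $u=\sqrt\lambda$. Condition ({\bf c})
gives $\rho^2\le\Refl\le\rho_0^2$. The function $1/(1-\rho^2)+1/(2\rho u)$
decreases on $0<\rho\le\rho_0$. Indeed, its derivative is at most
$2\rho_0/\eta^2-1/(2\rho_0^2u)$, which is negative because
$u<\lambda^2/\rho_0$. Hence (\ref{mom}) and (\ref{jensen}) give
\[
f(u)\le\Bigl(\frac1\eta+\frac1{2\rho_0u}\Bigr)^{-1}=\frac{\eta u}{u+\lambda}.
\]
Comparing with (\ref{low}), we find that $\delta$ is at least the value
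(\ref{sup}). This completes ({\bf B}). For instance, an efficiency of $90\%$
costs an error of about $0.088$, and $99\%$ costs about $0.38$. A screen
which always clicks would have $\rho=0$, $f=0$ and the maximal error
$\delta=1$.

Would another axiomatic distribution be cheaper? In case (ii) of ({\bf C}),
the conjugation $J$ satisfies $JG(0)J=1-G(0)$. It commutes with dilations and
turns $u$ into $1/u$. Since $\bar F=\eta G$, we obtain $f(u)+f(1/u)=\eta$.
Thus $m_0=\eta$ and $f(1)=\eta/2$. Inequality (\ref{jensen}) at $u=1$ forces
$m_1\ge\eta$, and (\ref{two}) follows again.

The argument so far exploits arbitrarily slow particles. May we escape it by
calibrating the screen only in a band $B$ of momenta? This is case (i). Its
hypothesis says that, for $\varphi\in L^2(B)$,
\[
\langle\varphi,F(t)\varphi\rangle\,\|\varphi\|^2
=\langle\varphi,F(\R)\varphi\rangle\,\langle\varphi,K(t)\varphi\rangle .
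\]
On a two-dimensional subspace, $\|\varphi\|^2$ is an irreducible real
polynomial, so it divides one of the factors on the right. The second factor
cannot be a multiple of it for every $t$. Otherwise the amplitudes
(\ref{kij}) of two orthonormal vectors would have equal moduli and a
vanishing product almost everywhere. Hence the form of $F(\R)$ is scalar on
each such subspace, and so equals a constant $\eta>0$ on $L^2(B)$.

It follows that $F=\eta K$ on $L^2(B)$, and the same holds for the time
average $\bar F$. In (\ref{cov}) this means that $a(k)=\sqrt\eta\,e$ on $B$,
for a fixed unit vector $e$. Put $b(k)=\langle e,a(k)\rangle$. We claim that
$b=\sqrt\eta$ {\em at all momenta}. The reason is the analyticity implied by
causality, in the spirit of \cite{vK}. The argument below is a form of the
Loewner-type theorems in \cite{RR}.

Let $\varphi$ have compact support in $\R_+$, and let
$\psi=(\In+\Out r)U_t\varphi$, with the function $r(k)$ of (\ref{stat}).
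Define three signals:
\begin{gather*}
p(t),\,q(t)=\frac{\psi(L,t)\pm i\psi'(L,t)}{\sqrt2},\\
j(t)=\frac1{\sqrt\pi}\int_0^\infty\!\sqrt k\,b(k)\varphi(k)e^{-ik^2t}dk .
\end{gather*}
The flux into the screen is $|p|^2-|q|^2$, and $|j|^2$ does not exceed the
density (\ref{cov}). By the continuity equation, (\ref{stat}) implies
\begin{equation}
\int_{-\infty}^0(|q|^2+|j|^2)\,dt\le\int_{-\infty}^0|p|^2dt .
\label{pass}
\end{equation}
The three signals arise from $(2\pi)^{-1/2}\int\varphi\,e^{-ik^2t}dk$ by
inserting, respectively, the multipliers $P$, $Q$ and $\sqrt{2k}\,b$, where
\[
P,\,Q=\bigl[(1\pm k)e^{-ikL}+(1\mp k)re^{ikL}\bigr]/\sqrt2 .
\]
Since $|P|\ge\sqrt2\min(1,k)$, the signal $p$ can be any $L^2$ function with
compact spectrum in $E>0$. The pair $(q,j)$ is obtained from it by the
multiplier $s=(s_1,s_2)=(Q,\sqrt{2k}\,b)/P$.

Let $\theta$ be the indicator of $t<0$. The functions $\theta p$ are dense in
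$L^2(\R_-)$, because a nonzero Hardy function cannot vanish on a half-line.
By (\ref{pass}), the map $\theta p\mapsto\theta(q,j)$ extends to a
contraction $X$. It commutes with the truncated delays
$p\mapsto\theta\,p(\cdot-\tau)$, $\tau>0$. So $X^*$ commutes with the
isometric shifts of $L^2(\R_-)$.

By the theorem of Four\`es and Segal \cite{FS}, such an operator is a Fourier
multiplier by a bounded holomorphic function on a half-plane. Taking
adjoints, $X\theta p=\theta\,\tilde s(E)p$, with $\tilde s$ bounded and
holomorphic in $\im E>0$. Thus $\theta(\tilde s-s)p=0$ for all our signals.
These form a translation invariant set, so $s=\tilde s$ for almost all $E>0$.

From $(1+k)P-(1-k)Q=2\sqrt2\,ke^{-ikL}$ we find
\[
b\,[(1+k)-(1-k)s_1]=2\sqrt k\,e^{-ikL}s_2 ,
\]
where the bracket is nonzero for almost all $k>0$. Consider
\[
2\sqrt k\,e^{-ikL}\tilde s_2-\sqrt\eta\,[(1+k)-(1-k)\tilde s_1].
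\]
This function is holomorphic in $\im E>0$ and bounded on bounded sets. Its
boundary values vanish on the band. By the Riesz uniqueness theorem it
vanishes identically, which proves the claim.

Consequently $\bar F\ge\eta K$ on all of $\hh$. Averaging over dilations
gives (\ref{low}) with $\delta=0$, and hence (\ref{two}). This completes
({\bf C}).

The last step also settles the case of complex potentials, discussed
heuristically in \cite{MT}. For a time independent screen $\bar F=F$. If it
is exact in one band, it must therefore detect left movers of {\em every\/}
momentum with probability at least $\eta$. A bounded absorbing potential of
compact support detects fast particles with probability $O(1/k)$. An
absorbing boundary with parameter $\kappa$ \cite{Tum} detects them with
probability $4k\kappa/(k+\kappa)^2$. Neither can produce Kijowski's
conditional distribution exactly in any band.

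\pause

The results carry over to the arrival times at a plane in three dimensions.
For the construction, add the transverse kinetic energy to both equations
(\ref{belt}). For the bounds, fix a transverse state and take the component
of the undetected packet along its free evolution. This gives a
one-dimensional screen, even if the apparatus is not uniform along the plane.

Some limits of the analysis should be kept in mind. The belt is an
idealization: its energy is unbounded below, as in the dilation of a complex
potential or of an absorbing boundary. The bounds do not depend on this
feature. They do depend on the click occurring at the reported time, so they
say nothing about times reconstructed from a later measurement. Also,
(\ref{curve}) is a worst case over all packets, and ({\bf C}) assumes exact
agreement. If a finite error is tolerated in a finite band, a higher
efficiency is possible, and we have not determined that trade-off.

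Within these limits, the objection of \cite{MT} has a quantitative answer.
The screen must disturb the undetected packet, but a reflected fraction
$\eta^2/4$ suffices, and the clicks can still follow the formula derived for
free motion. The detected and reflected fractions exhaust the beam at
$\eta=2(\sqrt2-1)$.

\end{document}
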